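\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\def\tg{\tilde g}
\def\tq{\tilde q}
\def\ttau{\tilde\tau}
\def\eslt{\not\!\!{E_T}}
\begin{document}

\title{EXTENDING THE REACH OF THE CERN LHC FOR GAUGINO MEDIATED\\ SUSY BREAKING WITH HEAVY HIGGS BOSON SEARCHES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In models with gaugino mediated SUSY breaking (inoMSB), all scalar masses arise from renormalization group running below a compactification scale $M_c$. For the $SU(5)$ model with $b-\tau$ Yukawa unification, the LHC reach has been evaluated using squark and gluino production. We show that over most of the relevant range of $\tan\beta$ the decays $H,A\to\tau\bar\tau$ are the better probe. We solve the one-loop evolution equations in closed form, up to a remainder which we bound, and obtain an upper limit on $m_A/m_{\tg}$. The limit holds for any $M_c$ up to the Planck scale and, under a mild condition on the Yukawa couplings, for any GUT Higgs self couplings. It falls from 0.55 to 0.35 as $\tan\beta$ rises from 30 to 50. Present ATLAS data then exclude $m_{\tg}<3.5$, 4.8 and 5.6~TeV for $\tan\beta\simeq 35$, 45 and 50, and the high luminosity LHC will probe 4.5, 6.0 and 7.0~TeV. Squark and gluino searches reach about 3.3~TeV now and 4.0~TeV ultimately. An estimate of threshold corrections indicates that Yukawa unification favors $\tan\beta\simeq 45$.
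\end{abstract}

\maketitle

\section{Introduction}

Any model of weak scale supersymmetry must explain why soft SUSY breaking (SSB) terms do not induce large flavor violation. Gaugino mediation\cite{inomsb} does so by separating the matter fields from the source of SUSY breaking in an extra dimension. At the compactification scale $M_c$ only the gauginos are massive, and the other SSB terms grow from zero by renormalization group (RG) evolution. Schmaltz and Skiba\cite{ss} observed that running in a unified theory between $M_c$ and $M_{GUT}$ can lift the tau slepton above the lightest neutralino.

Baer, Belyaev, Krupovnickas and Tata\cite{bbkt} examined the $SU(5)$ version of this model. They required $b-\tau$ Yukawa unification, which points to $\mu<0$ and $\tan\beta\sim 30-50$. For $\tan\beta=35$ and $M_c=10^{18}$~GeV, they found an LHC discovery reach of $m_{1/2}=1160$~GeV, or $m_{\tg}=2.5$~TeV, with 100~fb$^{-1}$ in channels with jets and $\eslt$.

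Searches of this kind have since advanced\cite{atlas0l}. The most recent analysis\cite{agashe} finds a squark mass limit of up to 3.0~TeV for $m_{\tg}\simeq m_{\tq}$, and an exclusion reach of 3.6~TeV at the high luminosity LHC (HL-LHC). In inoMSB one has $m_{\tq}\simeq 0.9m_{\tg}$, so these figures correspond to gluino masses of about 3.3 and 4.0~TeV, if losses from cascade decays are ignored. The model is also constrained indirectly. With no-scale boundary conditions in minimal $SU(5)$, scans find no point that satisfies the relic density, proton decay and light Higgs mass constraints together\cite{ellis}, and the light Higgs mass alone favors very heavy top squarks\cite{review}. These arguments depend on the cosmological history, on the colored Higgs sector and on the Higgs quartic coupling. Our subject, like that of Ref.~\cite{bbkt}, is the reach of direct searches.

It has long been known that a large bottom Yukawa coupling lowers the pseudoscalar mass $m_A$\cite{copw}. Antusch and collaborators\cite{antusch} showed numerically that, in $SO(10)$ models with $t-b-\tau$ unification, this makes $H,A\to\tau\bar\tau$ a leading probe. We carry their idea over to inoMSB. Here the top coupling does not unify with the others, and the GUT scale SSB terms depend on $M_c$ and on two unknown Higgs couplings. A limit on $m_A$ therefore becomes a limit on $m_{\tg}$ only if their ratio can be bounded over this whole parameter space.

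In this paper we derive such a bound analytically, and use it to evaluate the LHC reach. In Sec.~\ref{sec:2} we delimit the GUT scale SSB terms and evolve them to the weak scale. In Sec.~\ref{sec:3} we obtain the upper limit on $m_A/m_{\tg}$. In Sec.~\ref{sec:4} we present the reach of the LHC, and in Sec.~\ref{sec:5} our conclusions.

\section{Sparticle mass spectrum}\label{sec:2}

We adopt the model of Ref.~\cite{bbkt}. Above $M_{GUT}$ the trilinear couplings are $f_t$, $f_b$, the coupling $\lambda$ of the Higgs quintets to the adjoint, and the adjoint self coupling $\lambda'$. Scalar masses and $A$ terms vanish at $M_c$, where $M_{GUT}\le M_c\le 2.4\times10^{18}$~GeV. We use one-loop RG equations and tree level matching, with $f_b=f_\tau$ at $M_{GUT}$. Our only restriction on $\lambda$ and $\lambda'$ is that
\begin{equation}
f_b\le f_t\le 0.65\qquad\text{for } M_{GUT}\le Q\le M_c . \label{hyp}
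\end{equation}
For comparison, $f_t(M_{GUT})\simeq 0.55$.

Masses are quoted in units of $m_{1/2}$, the gaugino mass at $M_{GUT}$. A prime denotes $d/ds$, with $s=\ln(M_{GUT}/Q)/8\pi^2$. We evaluate the spectrum at $Q_0=4$~TeV, and take
\begin{equation}
s(Q_0)\equiv T=0.36,\qquad g_i^{-2}=2.1+b_is,\qquad f_t(Q_0)=0.80, \label{inputs}
\end{equation}
with $b_i=(33/5,1,-3)$. Then $M_{GUT}=8.8\times10^{15}$~GeV, and the gauge couplings at $Q_0$ agree with the extrapolated measured ones\cite{am} to about 2\%. We identify $m_{\tg}$ with $M_3(Q_0)=2.059$.

For each trilinear coupling $\alpha$, let $Y_\alpha$ be its square, let $a_\alpha=-A_\alpha$, and let $S_\alpha$ be the sum of the three associated scalar masses squared. Both above and below $M_{GUT}$ the RG equations take the form
\begin{gather}
Y_\alpha'=Y_\alpha(G_\alpha-k_\alpha),\quad k=KY,\qquad
a=\hat a-KJ,\qquad S=\hat S-KI, \nonumber\\
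J_\alpha'=Y_\alpha a_\alpha,\qquad I_\alpha'=Y_\alpha(S_\alpha+a_\alpha^2). \label{rge}
\end{gather}
Here $\hat a$ and $\hat S$ are the solutions with Yukawa terms omitted, and $J$ and $I$ vanish where the evolution starts.

We begin above the GUT scale. For $\alpha=(t,b,\lambda,\lambda')$ one has\cite{pp} $G_\alpha=C_\alpha g^2$, with
\begin{equation}
C=\Big(\frac{96}{5},\frac{84}{5},\frac{98}{5},30\Big),\qquad
K=\begin{pmatrix}9&4&24/5&0\\3&10&24/5&0\\3&4&53/5&21/20\\0&0&3&63/20\end{pmatrix}.
\end{equation}
In terms of the running gaugino mass $M$,
\[
\hat a_\alpha=C_\alpha x,\quad \hat S_\alpha=C_\alpha w,\qquad
x=\tfrac13\big[M-M(M_c)\big],\quad w=\tfrac13\big[M^2-M(M_c)^2\big].
\]
The functions $x$ and $w$ are increasing and convex in $s$. The interval in $s$ is at most 0.071, so $x\le0.0307$, $w\le0.0586$ and $x^2\le0.0162\,w$.

Suppose that down to some scale all $J_\alpha$ and $I_\alpha$ are non-negative and $|a_\alpha|\le C_\alpha x$, as is true just below $M_c$. Then $S_\alpha+a_\alpha^2\le(25.2,\,21.4,\,25.9,\,44.6)\,w$. Convexity and Eq.~(\ref{hyp}) give
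\begin{equation}
J_t\le0.29x,\quad J_b\le0.26x,\quad I_t\le0.38w,\quad I_b\le0.33w. \label{JI}
\end{equation}
For $\alpha=\lambda,\lambda'$ no bound on the coupling is needed. The derivative $J_\alpha'$ cannot be positive once $K_{\alpha\alpha}J_\alpha$ reaches $C_\alpha x$, so $K_{\alpha\alpha}J_\alpha\le C_\alpha x$. In the same way, $K_{\alpha\alpha}I_\alpha\le25.9w$ and $44.6w$, respectively.

Inserting these bounds in Eq.~(\ref{rge}) gives $a_t\ge6.6x$, $a_b\ge4.4x$, $S_t\ge2.7w$ and $S_b\ge0.6w$. For $\lambda$ ($\lambda'$), the off-diagonal parts of $KJ$ and $KI$ are at most $12x$ ($5.6x$) and $17.4w$ ($7.4w$). These are smaller than $C_\alpha x$ and $C_\alpha w$, so $J_\alpha$ and $I_\alpha$ cannot turn negative and $|a_\alpha|\le C_\alpha x$ persists. The supposition therefore holds all the way to $M_{GUT}$.

The coupling $\lambda$ cancels in the differences
\[
a_t-a_b=\tfrac{12}{5}x-6(J_t-J_b),\qquad S_t-S_b=\tfrac{12}{5}w-6(I_t-I_b).
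\]
Both are positive by Eq.~(\ref{JI}). Since $Y_t\ge Y_b$, it follows that $J_t\ge J_b$ and $I_t\ge I_b$. The Higgs splitting $D\equiv m_{H_d}^2-m_{H_u}^2$ equals $3I_t-4I_b\le3(I_t-I_b)$. Denoting GUT scale values by a superscript 0, we conclude that for all $M_c$, $\lambda$ and $\lambda'$,
\begin{gather}
0\le a_b^0\le a_t^0\le0.591,\qquad a_t^0-a_b^0\le0.074, \nonumber\\
0\le S_b^0\le S_t^0\le1.126,\qquad S_t^0-S_b^0\le0.141, \label{box}\\
D^0\le0.0704-\tfrac12(S_t^0-S_b^0). \nonumber
\end{gather}
Matching also gives $a_\tau^0=a_b^0$ and $S_\tau^0=S_b^0$.

Below $M_{GUT}$ we have $\alpha=(t,b,\tau)$, and
\begin{equation}
K=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
\begin{aligned}
G_t&=\tfrac{16}{3}g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\\
G_b&=\tfrac{16}{3}g_3^2+3g_2^2+\tfrac{7}{15}g_1^2,\\
G_\tau&=3g_2^2+\tfrac95g_1^2 .
\end{aligned}
\end{equation}
As in the solution for a single Yukawa coupling\cite{il}, we define
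\[
E_\alpha(s)=\exp\int_0^sG_\alpha,\qquad \phi_\alpha(s)=E_\alpha^{-1}\int_0^sE_\alpha ,
\]
so that $\phi_\alpha'=1-G_\alpha\phi_\alpha$. These functions contain no free parameters, and are shown in Table~\ref{tab:phi}. With $z=s/T$ and $\Delta G=G_b-G_\tau\ge1.9$, quadrature gives
\begin{gather}
\phi_b\le0.156,\qquad 0\le\phi_b-\phi_t\le0.003,\qquad 0\le\phi_\tau-\phi_b\le z^2/8, \nonumber\\
\phi_b^2\,\Delta G\le0.12z,\qquad 4.6(\phi_\tau^2-\phi_b^2)\le\phi_\tau^2\,\Delta G \label{phib}
\end{gather}
for $0\le z\le1$.

\begin{table}
\caption{The functions $\phi_\alpha$, and the values of $G_\alpha$, $E_\alpha$ and $N_\alpha$ at $Q_0$.}
\label{tab:phi}
\begin{tabular}{lccccccc}
\hline
$\alpha$ & $\phi(T/4)$ & $\phi(T/2)$ & $\phi(3T/4)$ & $\phi(T)$ & $G(T)$ & $E(T)$ & $N$\\
\hline
$t$ & 0.0739 & 0.1210 & 0.1465 & 0.1534 & 6.642 & 6.410 & 0.5827\\
$b$ & 0.0744 & 0.1223 & 0.1484 & 0.1555 & 6.553 & 6.123 & 0.5804\\
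$\tau$ & 0.0820 & 0.1515 & 0.2121 & 0.2660 & 1.622 & 1.976 & 0.1770\\
\hline
\end{tabular}
\end{table}

We label models by $f_\tau\equiv f_\tau(Q_0)$, in the range $0.29\le f_\tau\le0.47$, and write $y=Y_b(T)$. We will see that this range corresponds to $\tan\beta\simeq30-50$. Let $\Lambda_\alpha(s)=\int_s^TY_\alpha$ and $L_\alpha=\Lambda_\alpha(0)$. The Yukawa equations can be put in integral form, as in Ref.~\cite{moultaka}:
\begin{align}
Y_\alpha(s)&=Y_\alpha(T)\,\frac{E_\alpha(s)}{E_\alpha(T)}\,e^{(K\Lambda)_\alpha}, \label{back}\\
1-e^{-K_{\alpha\alpha}L_\alpha}&=K_{\alpha\alpha}Y_\alpha(T)\phi_\alpha(T)
\Big\langle\exp\sum_{\beta\ne\alpha}K_{\alpha\beta}\Lambda_\beta\Big\rangle_\alpha . \label{Lid}
\end{align}
The average is over $0\le s\le T$, with weight $E_\alpha$. Yukawa unification then reads
\begin{equation}
y/Y_\tau(T)=3.098\,e^{-L_t-3L_b+3L_\tau}. \label{unif}
\end{equation}

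The ratio $Y_b/Y_\tau$ never drops below unity, because $Y_t\le G_t(T)/6<\Delta G$. Hence $L_b\ge L_\tau$. Equation~(\ref{Lid}) gives $L_t\ge0.148$, and so $y\le0.6$.

Now evolve upward from $Q_0$. As long as $Y_t\le0.64$ and $Y_b\le y$, we have $3Y_b-G_\tau\le0.18$. Integrating Eq.~(\ref{back}) for the tau then gives $e^{4\Lambda_\tau}\le1.5$ and $Y_\tau\le1.6Y_\tau(T)$. It follows that $k_t,k_b\le4.6$. The means of $G_t$ and $G_b$ over any interval $[s,T]$ exceed 5, so by Eq.~(\ref{back}) $Y_t$ and $Y_b$ stay below their weak scale values. Thus, for all $s$,
\begin{equation}
Y_t\le0.64,\qquad Y_b\le y\le0.6,\qquad Y_\tau\le1.6Y_\tau(T)\le0.354 . \label{Yb}
\end{equation}

For $\alpha=t,b$ one finds $\langle T-s\rangle_\alpha\le0.356T$. By convexity, $\langle e^{\gamma(T-s)}\rangle_\alpha\le1+0.356(e^{\gamma T}-1)$. The averages in Eq.~(\ref{Lid}) are therefore at most 1.086 for the top and 1.154 for the bottom, while that for the tau is at least 1. Equation~(\ref{unif}) becomes
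\begin{equation}
y/Y_\tau(T)\ge2.61\,(1-1.077y)^{1/2}\,\big[1-1.064Y_\tau(T)\big]^{-3/4}. \label{ylow}
\end{equation}
This gives a lower limit $y\ge y_0$, listed in Table~\ref{tab:mA}. In every case $y\ge2.2Y_\tau(T)$, so that $Y_\tau(s)\le0.73y$.

We turn to the SSB terms, for which $\hat a=a^0+sG$ and $\hat S=S^0+2sG+s^2G'$. Define $u_\alpha=1-a_\alpha^0$ and $v_\alpha=S_\alpha^0-1$. Substitution in Eq.~(\ref{rge}) shows that
\begin{equation}
J_\alpha=sY_\alpha-V_\alpha,\qquad I_\alpha=(s^2Y_\alpha)'-2sY_\alpha U_\alpha+H_\alpha \label{split}
\end{equation}
holds exactly, where $V(0)=H(0)=0$ and
\begin{equation}
U=u-KV,\qquad V_\alpha'=Y_\alpha U_\alpha,\qquad H_\alpha'=Y_\alpha\big[v_\alpha+U_\alpha^2-(KH)_\alpha\big]. \label{hom}
\end{equation}
The case $u=v=0$ is the known solution for modulus dominated boundary conditions\cite{cjo}. The advantage of Eq.~(\ref{hom}) is that the gaugino masses no longer appear in it.

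With $\psi_\alpha=u_\alpha\phi_\alpha$ and $c_\alpha=v_\alpha+u_\alpha^2$, we approximate its solution by
\[
\bar V_\alpha=Y_\alpha\psi_\alpha,\qquad \bar U_\alpha=u_\alpha-k_\alpha\psi_\alpha,\qquad
\bar H_\alpha=Y_\alpha(c_\alpha\phi_\alpha-k_\alpha\psi_\alpha^2).
\]
These would be exact if $K$ were diagonal. At $s=T$, Eq.~(\ref{split}) then becomes
\begin{gather}
\bar I_\alpha=Y_\alpha\Big[N_\alpha+\phi_\alpha S_\alpha^0+(\phi_\alpha^{-1}-k_\alpha)\,p_\alpha^2\Big], \label{closed}\\
N_\alpha=T^2G_\alpha-(T-\phi_\alpha)^2/\phi_\alpha,\qquad p_\alpha=T-\phi_\alpha+a_\alpha^0\phi_\alpha . \nonumber
\end{gather}
All couplings in Eq.~(\ref{closed}) are evaluated at the weak scale. The third generation and Higgs soft masses follow by subtracting the usual multiples of $I_\alpha$ from their gauge contributions.

\section{Mass of the heavy Higgs bosons}\label{sec:3}

Minimization of the scalar potential gives $m_A^2=D/|\cos2\beta|-M_Z^2\le1.003D$ for $\tan\beta\ge28$. At $Q_0$,
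\begin{equation}
D=0.952D^0+\sum_\alpha d_\alpha I_\alpha,\qquad d=(3,-3,-1). \label{D}
\end{equation}
The factor $0.952=1-(1-M_1)/11$ accounts for the hypercharge trace term. Let $\bar D$ be the value of Eq.~(\ref{D}) obtained with $\bar I_\alpha$. Writing $j=V-\bar V$, $e=U-\bar U$ and $h=H-\bar H$, we have
\begin{equation}
D-\bar D=-2T\sum_\alpha d_\alpha Y_\alpha e_\alpha+\sum_\alpha d_\alpha h_\alpha \label{rem}
\end{equation}
at $s=T$. We bound the two terms in turn.

From Eq.~(\ref{hom}), $j_\alpha'=Y_\alpha e_\alpha$ and $e=r-Kj$, where
\[
r=(-Y_b\Delta_1,\ Y_t\Delta_1-Y_\tau\Delta_2,\ 3Y_b\Delta_2),\qquad
\Delta_1=\psi_b-\psi_t,\quad\Delta_2=\psi_\tau-\psi_b .
\]
Equations~(\ref{box}) and (\ref{phib}) give $0\le\Delta_1\le0.0146$ and $0\le\Delta_2\le z^2/8$. The diagonal terms of $K$ only damp $j_\alpha$. Its positive and negative parts $j_\alpha^\pm\ge0$ therefore obey
\begin{align*}
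j_t^+&\le\textstyle\int Y_t\,j_b^-, & j_t^-&\le\textstyle\int Y_t(Y_b\Delta_1+j_b^+),\\
j_b^-&\le\textstyle\int Y_b(Y_\tau\Delta_2+j_t^++j_\tau^+), & j_b^+&\le\textstyle\int Y_b(Y_t\Delta_1+j_t^-+j_\tau^-),\\
j_\tau^+&\le\textstyle3\int Y_\tau(Y_b\Delta_2+j_b^-), & j_\tau^-&\le\textstyle3\int Y_\tau\,j_b^+,
\end{align*}
with integrals from 0 to $s$. The kernels are positive, so any set of functions that exceeds its own image under these integrals is an upper bound. Using Eq.~(\ref{Yb}) and $Y_\tau\le0.73y$, one verifies in this way that
\begin{equation}
(j_t^+,j_b^-,j_\tau^+)\le(0.4,\,6.5,\,21)\times10^{-3}yz^3,\qquad
(j_t^-,j_b^+,j_\tau^-)\le(4,\,4,\,0.8)\times10^{-3}yz. \label{jb}
\end{equation}
The terms in $\Delta_2$ cancel in $\sum d_\alpha Y_\alpha r_\alpha$. The first term of Eq.~(\ref{rem}) is then
\begin{equation}
2T\big[6Y_tY_b\Delta_1+(18Y_t-3Y_b)j_t-(18Y_b+3Y_\tau-3Y_t)j_b-(3Y_b+4Y_\tau)j_\tau\big]\le0.090y. \label{A}
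\end{equation}

For the second term, Eq.~(\ref{hom}) gives $h_\alpha'=Y_\alpha[\sigma_\alpha-(Kh)_\alpha]$, with
\begin{gather*}
\sigma_\alpha=2\bar U_\alpha e_\alpha+e_\alpha^2+\sum_\beta K_{\alpha\beta}Y_\beta B_{\alpha\beta},\\
B_{\alpha\beta}=c_\alpha\phi_\alpha-c_\beta\phi_\beta-\psi_\alpha^2(G_\alpha-G_\beta)-k_\beta(\psi_\alpha^2-\psi_\beta^2).
\end{gather*}
Here $0\le\bar U_\alpha\le1$, since $k_\alpha\phi_\alpha<1$. Equation~(\ref{jb}) implies $|e_t|\le0.031y$, together with
\begin{gather*}
e_t\le y(0.024z+0.0065z^3),\qquad -e_\tau\le0.0072z+0.0504z^3,\\
-e_b\le0.0144z+0.0443z^2+0.0129z^3 .
\end{gather*}
From Eq.~(\ref{box}), $-0.84\le c_b=c_\tau\le1.126$ and $c_t-c_b\le0.141$. Combining these with Eq.~(\ref{phib}), we obtain
\[
B_{tb}\le0.046,\quad -B_{bt}\le0.046,\quad -B_{b\tau}\le0.12z+0.141z^2,\quad -B_{\tau b}\le0.105z^2 .
\]
The means over $z$ of $\sigma_t^+$, $\sigma_b^-$ and $\sigma_\tau^-$ are thus at most $0.074y$, $0.118$ and $0.096$.

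Next we introduce weights $P_\alpha(s)$ by
\[
P_t=3-6n_t+n_b,\quad P_b=3-6n_b+n_t-3n_\tau,\quad P_\tau=1-n_b-4n_\tau,\qquad n_\alpha=\int_s^TY_\alpha P_\alpha .
\]
Differentiating $P_th_t-P_bh_b-P_\tau h_\tau$ shows that
\[
\sum_\alpha d_\alpha h_\alpha(T)=\int_0^T\big(P_tY_t\sigma_t-P_bY_b\sigma_b-P_\tau Y_\tau\sigma_\tau\big)\,ds .
\]
As long as the weights are non-negative, $n_t,n_b\le0.6$. Then $P_t,P_b\le3.6$, $P_\tau\le1$ and $n_\tau\le0.128$. The weights do stay positive, because
\[
e^{6\Lambda_t}P_t\ge3,\qquad e^{6\Lambda_b}P_b\ge3-3(0.128)\,e^{3.6T}>0,\qquad e^{4\Lambda_\tau}P_\tau\ge1-(1.5)(0.6)>0 .
\]
The second term of Eq.~(\ref{rem}) is therefore at most
\[
Ty\,\big[3.6(0.64)(0.074)+3.6(0.118)+0.73(0.096)\big]\le0.240y .
\]
Adding Eq.~(\ref{A}), we arrive at
\begin{equation}
D\le\bar D+0.33\,f_b^2(Q_0). \label{main}
\end{equation}

It remains to maximize the right side over $y\ge y_0$ and over the region (\ref{box}). Since $0\le p_\alpha\le T$, Eq.~(\ref{closed}) gives $\partial\bar D/\partial y<-1$, so we may set $y=y_0$.

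Let $\omega=3y\phi_b+Y_\tau\phi_\tau$. In all cases $\omega\le0.286$, which is below both $3Y_t\phi_t=0.2946$ and $0.952/2$. The terms containing $S^0$ and $D^0$ thus sum to at most $1.126(0.2946-\omega)+0.067$.

The coefficients $\phi_\alpha^{-1}-k_\alpha$ are positive, so $a_b^0$ should take its smallest value, $\max(0,a_t^0-0.074)$. The result increases with $a_t^0$. This is immediate for $a_t^0\le0.074$. Above that value the slope is linear in $a_t^0$, and for each row of Table~\ref{tab:mA} it is positive at both ends. The maximum is therefore at $a_t^0=0.591$ and $a_b^0=0.517$.

Our results are shown in Table~\ref{tab:mA}. We see that $m_A$ is at most about half of $m_{\tg}$, and about a third of it at the largest $\tan\beta$.

\begin{table}
\caption{The lower limit $y_0$ on $f_b^2(Q_0)$, and upper limits on $\bar D$, $D$ (in units of $m_{1/2}^2$) and $m_A/m_{\tg}$, for all $M_c$, $\lambda$ and $\lambda'$. The values of $\tan\beta$ are approximate labels.}
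\label{tab:mA}
\begin{tabular}{cccccc}
\hline
$f_\tau(Q_0)$ & $\tan\beta$ & $y_0$ & $\bar D$ & $D$ & $m_A/m_{\tg}$\\
\hline
0.29 & 30 & 0.207 & 1.190 & 1.259 & 0.546\\
0.34 & 35 & 0.278 & 0.953 & 1.045 & 0.498\\
0.38 & 40 & 0.339 & 0.763 & 0.875 & 0.456\\
0.43 & 45 & 0.420 & 0.528 & 0.667 & 0.398\\
0.47 & 50 & 0.486 & 0.352 & 0.513 & 0.349\\
\hline
\end{tabular}
\end{table}

These limits are strict at one loop for the inputs (\ref{inputs}). To gauge higher order effects, we apply Eq.~(\ref{closed}) to the mSUGRA case study in Table~I of Ref.~\cite{bbkt}, with the couplings given there and $Q_0=700$~GeV. The Yukawa couplings evolve to $(Y_t,Y_b,Y_\tau)\simeq(0.71,0.36,0.12)$. We find $m_A\simeq370$~GeV and $M_3\simeq945$~GeV, while ISAJET gave $m_A=376$~GeV and $m_{\tg}=917$~GeV. The ratios differ by about 4\%. In addition, a 1\% change in $f_t(Q_0)$ shifts $\bar D$ by about 0.025. We estimate the overall uncertainty in $m_A/m_{\tg}$ to be 5--10\%.

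\section{Reach of the CERN LHC}\label{sec:4}

At large $\tan\beta$, the nearly degenerate $H$ and $A$ are produced mainly in association with $b$ quarks. At fixed $m_A$ the signal rate is\cite{chww}
\begin{equation}
\sigma\times B(H,A\to\tau\bar\tau)\propto\frac{f_b^2f_\tau^2}{3\kappa f_b^2+f_\tau^2}, \label{rate}
\end{equation}
where $\kappa\simeq1.2$ is the QCD correction to the width.

Decays to sparticles do not alter this. From Table~\ref{tab:mA}, $m_A\le1.13m_{1/2}$, whereas $M_1+M_2=1.32m_{1/2}$. If the neutralino is lighter than the stau, then $m_{10}^2\gtrsim0.08m_{1/2}^2$ and $m_5^2\simeq\frac23m_{10}^2$. Hence $m_{\ttau_L}\gtrsim0.7m_{1/2}$, and the $\ttau_1\ttau_2$ channel is closed as well. Decays to pairs of binos or of lighter staus are suppressed by small mixing angles. The total width is below 5\% of $m_A$, which is small compared with the $\tau\bar\tau$ mass resolution.

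Experimental results are quoted for the $M_h^{125}$ benchmark\cite{mh125}. There $f_\tau=y_\tau\tan\beta$, where $y_\tau\simeq0.0103$ is the Standard Model coupling, and $f_b/f_\tau\lesssim1.3$ because $\mu>0$. In our model $f_b/f_\tau\ge1.48$. The rate (\ref{rate}) increases with $f_b$, so our signal exceeds that of the benchmark at
\[
\tan\beta_{\rm eff}=f_\tau/y_\tau .
\]
The benchmark limits may thus be applied conservatively, with no need to know the threshold corrections in our model.

With 192~fb$^{-1}$, ATLAS\cite{atlas} excludes at 95\% CL $\tan\beta>8$ at $m_A=1$~TeV and $\tan\beta>19$ at 1.5~TeV. The contour passes through $\tan\beta=50$ at 2~TeV\cite{anatomy}. For the HL-LHC, with 6~ab$^{-1}$ from the two experiments combined, the expected exclusion is $m_A=2.0$~TeV at $\tan\beta=20$ and 2.5~TeV at $\tan\beta=50$\cite{bahl}. We interpolate between these points with power laws,
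\begin{equation}
m_A^{\rm LHC}=1.5\Big(\frac{\tan\beta_{\rm eff}}{19}\Big)^{0.297}\ {\rm TeV},\qquad
m_A^{\rm HL}=2.0\Big(\frac{\tan\beta_{\rm eff}}{20}\Big)^{0.243}\ {\rm TeV}.
\end{equation}
As a check, the first gives 2.11~TeV at $\tan\beta=60$, where the reported limit is 2.1~TeV\cite{anatomy}. Lighter $m_A$ is excluded by the same search down to 200~GeV, and below that by the measured couplings of the light Higgs boson.

Dividing by the ratios in Table~\ref{tab:mA} gives the reach shown in Table~\ref{tab:reach}. At $\tan\beta\simeq30$, it is no better than that of squark and gluino searches. For $\tan\beta\gtrsim35$ it is larger, by up to about 70\%. For $\tan\beta\gtrsim45$, existing $\tau\bar\tau$ data exclude the entire region that the HL-LHC can probe with jets and $\eslt$.

\begin{table}
\caption{Present 95\% CL lower limits, and the expected HL-LHC exclusion reach, from $H,A\to\tau\bar\tau$ in the $SU(5)$ inoMSB model. Masses are in TeV. The last row is based on Ref.~\cite{agashe}.}
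\label{tab:reach}
\begin{tabular}{cc|ccc|ccc}
\hline
 & & \multicolumn{3}{c|}{present} & \multicolumn{3}{c}{HL-LHC}\\
$f_\tau(Q_0)$ & $\tan\beta$ & $m_A$ & $m_{1/2}$ & $m_{\tg}$ & $m_A$ & $m_{1/2}$ & $m_{\tg}$\\
\hline
0.29 & 30 & 1.69 & 1.5 & 3.1 & 2.17 & 1.9 & 4.0\\
0.34 & 35 & 1.77 & 1.7 & 3.5 & 2.26 & 2.2 & 4.5\\
0.38 & 40 & 1.83 & 1.9 & 4.0 & 2.32 & 2.5 & 5.1\\
0.43 & 45 & 1.90 & 2.3 & 4.8 & 2.39 & 2.9 & 6.0\\
0.47 & 50 & 1.95 & 2.7 & 5.6 & 2.44 & 3.4 & 7.0\\
\hline
\multicolumn{2}{c|}{jets $+\eslt$} & & & 3.3 & & & 4.0\\
\hline
\end{tabular}
\end{table}

For specified boundary conditions the limits are somewhat stronger. The inoMSB case study of Ref.~\cite{bbkt} has
\begin{equation}
(a_t^0,\,a_b^0,\,S_t^0,\,S_b^0,\,D^0)=(0.395,\,0.348,\,0.745,\,0.657,\,0.011). \label{case}
\end{equation}
For $f_\tau=0.34$, Eq.~(\ref{main}) gives $m_A\le0.47m_{\tg}$. Along this model line, present data exclude $m_{\tg}<3.8$~TeV. The HL-LHC will probe 4.8~TeV, or $m_{1/2}=2.3$~TeV. This is about twice the value in Ref.~\cite{bbkt}, although that was a discovery reach with a smaller data sample.

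Finally, we estimate which rows of Table~\ref{tab:reach} the measured fermion masses select. Including the $\tan\beta$ enhanced threshold corrections\cite{hrs}, $f_i=y_i\tan\beta/(1+\epsilon_i\tan\beta)$ for $i=b,\tau$. Eliminating $\tan\beta$ gives
\begin{equation}
f_\tau=\frac{y_\tau-y_b\,f_\tau/f_b}{\epsilon_\tau-\epsilon_b},
\end{equation}
where $y_b(Q_0)\simeq0.0127$\cite{am}. For the values (\ref{case}) and $f_\tau=0.43$, the solution of Sec.~\ref{sec:2} gives the third generation parameters
\[
(m_Q,m_U,m_D,m_L,m_E,|\mu|,|A_t|)\simeq(1.64,1.47,1.54,0.77,0.56,1.05,1.65)\,m_{1/2}.
\]
With $\mu<0$, the gluino, higgsino, wino and bino loops then contribute $(5.9,\,-1.8,\,0.9,\,-0.4)\times10^{-3}$ to $\epsilon_\tau-\epsilon_b$. We also find $\epsilon_\tau\simeq1.9\times10^{-3}$, which fixes the $\tan\beta$ labels in our tables.

Unification gives $f_b/f_\tau\simeq1.51-1.55$ in this region. We thus obtain $f_\tau\simeq0.41-0.46$, or $\tan\beta\simeq43-49$, where the limits are near their strongest. This is only an estimate: a 1\% correction to $f_b/f_\tau$ moves $f_\tau$ by 0.02. None of the limits at given $f_\tau$ depends on it.

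\section{Conclusions}\label{sec:5}

We have evaluated the reach of the LHC for the $SU(5)$ inoMSB model using the heavy Higgs bosons. The running above $M_{GUT}$ confines the SSB terms to the region (\ref{box}), for any $M_c$ up to the Planck scale and any GUT Higgs couplings consistent with Eq.~(\ref{hyp}). Yukawa unification forces $f_b$ to be large, which both lowers $m_A$ and enhances the production rate. At one loop, $m_A/m_{\tg}$ is then below a limit that falls from 0.55 at $\tan\beta\simeq30$ to 0.35 at $\tan\beta\simeq50$.

For $\tan\beta\simeq35-50$, present data exclude gluinos lighter than 3.5--5.6~TeV, and the HL-LHC will extend this to 4.5--7.0~TeV. These values exceed the corresponding reach of squark and gluino searches. They rest on one-loop running and on interpolation of published contours, and carry an uncertainty of roughly 10\%, which is comparable to the gain at $\tan\beta\simeq35$. At $\tan\beta\simeq30$ we obtain no improvement.

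We have made no use of the light Higgs mass, which within the MSSM may well require a still heavier spectrum\cite{review}. The ratio $m_A/m_{\tg}$ depends only logarithmically on the overall scale, so our bound should remain useful in that case. For example, a 100~TeV collider is expected to probe $m_A\sim10$~TeV\cite{craig}, which would correspond to gluino masses of roughly 20--30~TeV.

If this model is realized at large $\tan\beta$, then the LHC is more likely to find it as a $\tau\bar\tau$ resonance than through jets and $\eslt$. The mass of that resonance would in turn place a lower limit of two to three times $m_A$ on the mass of the gluino.

\end{document}
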